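\documentclass[10pt,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[OT2,T1]{fontenc}
\DeclareSymbolFont{cyrletters}{OT2}{wncyr}{m}{n}
\DeclareMathSymbol{\Sha}{\mathalpha}{cyrletters}{"58}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\newtheorem*{thm*}{Theorem}
\newtheorem*{cor*}{Corollary}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbf Z}
\newcommand{\Q}{\mathbf Q}
\newcommand{\C}{\mathbf C}
\newcommand{\F}{\mathbf F}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\fc}{\mathfrak c}
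\newcommand{\wh}{\widehat}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\loc}{loc}
\DeclareMathOperator{\red}{red}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}

\subjclass[2020]{11G10, 11G18, 11R23}
\title[Galois modules and Tate--Shafarevich groups]{On the realization of Galois modules as Tate--Shafarevich groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $F/k$ be a Galois extension of totally real fields with group $G$. For every odd prime $p$ outside an explicit finite set, we prove that every finite $\Z_p[G]$-module is the $p$-primary part of a finite Tate--Shafarevich group $\Sha(A/F)$, where $A$ is an abelian variety over $k$.
\end{abstract}
\maketitle
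\tableofcontents

\section*{Introduction}
This article is about the inverse problem for the Galois structure of Tate--Shafarevich groups. Let $F/k$ be a Galois extension of number fields with group $G$. If $A$ is an abelian variety over $k$, then $G$ acts on
\[\Sha(A/F)=\ker\Bigl(H^1(F,A)\to\prod_vH^1(F_v,A)\Bigr),\]
and this group is conjectured to be finite. Fix a prime $p$ and a $\Z_p[G]$-module $M$ of finite order. We ask whether $M$ is realizable in the following sense.
\begin{equation}\tag{R}\label{R}
\text{For some $A$ over $k$, $\Sha(A/F)$ is finite and $\Sha(A/F)[p^\infty]\simeq M$.}
\end{equation}

For ideal class groups, with no Galois action, Yahagi \cite{Yah} showed that every finite abelian $p$-group occurs as a $p$-primary part, and Ozaki \cite{Oza} extended this to $p$-class field towers. For Tate--Shafarevich groups most constructions give lower bounds; see Clark--Sharif \cite{CS} and Flynn--Shnidman \cite{FS}. The Galois structure of Selmer groups has been studied, under hypotheses on the Tate--Shafarevich groups involved, by Burns, Macias Castillo and Wuthrich \cite{BMW}. If $A$ has a polarization of degree prime to $p$, then the Cassels--Tate pairing forces $M$ to be self-dual, and the order of $M$ is a square when $p$ is odd \cite{PS}. Stein \cite{Ste} found that the latter restriction fails for general abelian varieties, and his conjecture on the possible orders was proved by Konstantinou \cite{Kon}.

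\begin{thm*}Every square-free positive integer is the square-free part of the order of the Tate--Shafarevich group of an abelian variety over $\Q$.
\end{thm*}

We prescribe not only the order of the $p$-primary part but its full structure as a Galois module. We make the following hypotheses on $(F,p)$:
\begin{align}
\tag{tr}\label{tr}&\text{$F$ is totally real;}\\
\tag{na}\label{na}&\text{$F$ has a prime $P\mid p$ whose residue degree is not divisible by $p-1$.}
\end{align}
The hypothesis \eqref{na} implies that $p$ is odd. It holds whenever $p>[F:\Q]+1$, and it holds for all odd $p$ if $[F:\Q]$ is odd.

\begin{thmA}\label{A}Assume \eqref{tr} and \eqref{na}. Then \eqref{R} holds for every finite $\Z_p[G]$-module $M$.
\end{thmA}

The prime $p$ may divide the order of $G$ and may ramify in $F$, and no condition is imposed on $M$. Every finite group is a subgroup of some symmetric group, and every symmetric group is the Galois group over $\Q$ of a totally real field in which $p$ splits completely. Hence we obtain the following.

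\begin{cor*}Let $G$ be a finite group, $p$ an odd prime and $M$ a finite $\Z_p[G]$-module. There are a $G$-extension of number fields $F/k$ and an abelian variety $A$ over $k$ such that $\Sha(A/F)$ is finite with $p$-primary part $M$.
\end{cor*}

We know of no earlier result of this kind for general $G$. The abelian varieties we construct have positive rank. This reflects an obstruction which comes from the Galois action: some modules cannot be realized without rational points.

\begin{thmA}\label{B}Suppose that $G\simeq(\Z/3\Z)^2$, that all decomposition groups in $F/k$ are cyclic, and that $p\equiv1\pmod 3$. Let $M$ have order $p$ and a non-trivial action of $G$. If $A$ is an abelian variety over $k$ with $\Sha(A/F)[p^\infty]\simeq M$, then $A(F)$ is infinite, or $A(F)\times A^\vee(F)$ has a point of order $p$.
\end{thmA}

The compositum of two cyclic cubic fields whose conductors are distinct primes, each a cube modulo the other, is such an extension of $\Q$. Theorem \ref{A} applies to it.

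We describe the proof of Theorem \ref{A}. Suppose that $p^rM=0$. We take an elliptic curve $E$ over $\Q$ and write $M$ as a quotient of a Selmer group of $E[p^r]$ over $F$ with relaxed conditions at a finite set of primes. We then construct an isogeny $A\to B$ over $k$ with kernel $E[p^r]$ which has exactly this Selmer group, such that $\Sha(B/F)[p]=0$ and the points of $B(F)$ give exactly the relations defining $M$. The variety $B$ is a product of Weil restrictions of twists of $E$ by anticyclotomic characters of a CM extension $K/F$. The tame ramification of such a character determines the Selmer group of the twist. Its ramification at $P$ leaves this group unchanged, but it allows us to find Heegner points of infinite order through the distribution of CM points on a Shimura curve.

Several ingredients come from earlier work. The change of local conditions under twisting follows Mazur and Rubin \cite{MR}, and the calculus of transverse conditions follows Howard \cite{How}. The comparison of Tate--Shafarevich groups with Mordell--Weil groups of congruent abelian varieties is the idea of visibility \cite{CM,Ste}. Heegner points in an anticyclotomic tower were used to account for given cohomology classes by \c Ciperiani and Wiles \cite{CW}. The non-vanishing argument is that of Cornut and Vatsal \cite{CV05,CV07}, and finiteness comes from Nekov\'a\v r's form of Kolyvagin's theorem \cite{Nek}. What is new is the construction in Proposition \ref{P:glue} and the choice of relations in \S\ref{S:proof}.

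The article is organized as follows. In \S\ref{S:not} we choose $E$ and $K$, and in \S\ref{S:sel} we collect the facts we need on Selmer groups. The non-vanishing of Heegner points is proved in \S\ref{S:CM}. The abelian varieties are constructed in \S\ref{S:AV}. We prove Theorem \ref{A} in \S\ref{S:proof} and Theorem \ref{B} in \S\ref{S:obs}.

\section{Notation and definitions}\label{S:not}
\subsection{}Until the end of \S\ref{S:proof} we assume \eqref{tr} and \eqref{na}. We fix $P$ as in \eqref{na} and $r\geq1$ with $p^rM=0$, and we put $S=\Z/p^r\Z$. We write $G_L$ for the absolute Galois group of a field $L$, and we fix embeddings of $\bar\Q$ into $\C$ and $\bar\Q_p$. A hat denotes tensor product with $\wh\Z$.

For an isogeny $\psi:A\to B$ over a number field $L$, let $\kappa_\psi:B(L)\to H^1(L,A[\psi])$ be the Kummer map, and use the same symbol over completions of $L$. The Selmer group $\Sel_\psi$ consists of the classes which lie everywhere locally in the image of $\kappa_\psi$. We have
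\begin{equation}\label{E:descent}\Sel_\psi/\kappa_\psi B(L)\simeq\Sha(A/L)[\psi].\end{equation}

\subsection{}We first choose the elliptic curve.

\begin{lm}\label{L:E}There is an elliptic curve $E$ over $\Q$, of conductor $N$, with the following properties.
\begin{enumerate}
\item The minimal discriminant of $E$ is square-free and prime to $6p\operatorname{disc}(F)$.
\item The reduction $\tilde E$ modulo $p$ is ordinary and has no point of order $p$ over the residue field of $P$.
\item If $\ell\in\{3,p\}$ and $L/\Q$ is a Galois extension unramified at the primes dividing $N$, then the image of $G_L$ on $T_\ell E$ contains $\SL_2(\Z_\ell)$.
\end{enumerate}
\end{lm}
\begin{proof}Let $f$ be the residue degree of $P$. By Thue's lemma, the non-zero integers of absolute value at most $\sqrt p$ generate $\F_p^\times$. So one of them, say $a$, satisfies $a^f\not\equiv1\pmod p$. Choose an elliptic curve over $\F_p$ with trace of Frobenius $a$. Over $\F_2$ choose $y^2+y=x^3+x+1$, which has exactly one rational point. Choose any elliptic curve modulo each of the other prime factors of $D=6p\operatorname{disc}(F)$.

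Lift these curves to one integral Weierstrass equation with $c_4\neq0$, and replace $a_6$ by $a_6+Dt$. The discriminant becomes a separable quadratic polynomial in $t$ with leading coefficient $-432D^2$. Its values are prime to $D$, so they have no common prime factor. Hence it takes a square-free value \cite{Ric}. This gives (1) and (2).

The curve $E$ is semistable. If $E[\ell]$ were reducible, its composition factors would be $\Z/\ell\Z$ and $\mu_\ell$ \cite[\S5.4]{Ser}, and $\ell$ would divide $\#E(\F_2)=1$. By Tate's uniformization, each inertia group above a prime dividing $N$ acts on $T_\ell E$ through the full unipotent group fixing a line. These lines do not all agree modulo $\ell$, because $E[\ell]$ is irreducible. Two such unipotent groups therefore generate $\SL_2(\Z_\ell)$, which proves (3).
\end{proof}

\subsection{}By weak approximation we choose a totally imaginary quadratic extension $K/F$ such that
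\begin{itemize}
\item all primes above $p$ split in $K$, and some finite prime ramifies in $K$;
\item all primes of $F$ dividing $N$ are unramified in $K$, and the number of inert ones is congruent to $[F:\Q]-1$ modulo $2$.
\end{itemize}
In particular $\mu_p\not\subset K$. Let $\tau$ be a complex conjugation. For a $\Z_p[\tau]$-module $X$ we write $X=X^+\oplus X^-$ for the decomposition into eigenspaces. Put $V=E[p^r]$. We identify $H^1(F,V)$ with $H^1(K,V)^+$, and similarly over completions.

\section{Selmer groups with transverse conditions}\label{S:sel}
\subsection{Special primes}Let $\tilde K$ be the Galois closure of $K$ over $\Q$, and put $\Omega=\tilde K(E[p^{2r}])$. A prime $v$ of $F$ is called \emph{special} if the rational prime below it is unramified in $\Omega$ and has Frobenius class that of $\tau$. This rational prime splits completely in $F$, so $G$ acts freely on the set of special primes. A special prime $v$ is inert in $K$, its norm is $-1$ modulo $p^{2r}$, and $E[p^{2r}]\subset E(K_v)$.

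For any place $v$ of $F$, put $H_v=\bigoplus_{w\mid v}H^1(K_w,V)$ and let $\cF_v\subset H_v$ be the Kummer image of $\bigoplus_{w\mid v}E(K_w)$. The local Tate pairing $\langle\,,\rangle_v$ on $H_v$ is perfect, symmetric and $\tau$-invariant, and $\cF_v$ is its own annihilator.

If $v$ is special, then $H_v=\Hom(G_{K_v},V)$ and $\cF_v$ consists of the unramified homomorphisms. Let $K_v'$ be the unique cyclic extension of $K_v$ of degree $p^r$ which is dihedral over $F_v$. It is totally ramified. Define the \emph{transverse} subgroup $\cT_v=\Hom(\Gal(K_v'/K_v),V)$. Then
\begin{equation}\label{E:hyp}H_v^\pm=\cF_v^\pm\oplus\cT_v^\pm,\end{equation}
and the two summands are isotropic free $S$-modules of rank one which are dual to each other (cf.\ \cite[\S1.1]{How}).

\begin{lm}\label{L:cheb}Let $X^\pm\subset H^1(K,V)^\pm$ be finite subgroups and let $f^\pm:X^\pm\to S$ be homomorphisms. There are infinitely many special primes $v$ such that, for both signs, $\loc_v|_{X^\pm}$ is the composite of $f^\pm$ with an isomorphism $S\simeq\cF_v^\pm$.
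\end{lm}
\begin{proof}This is the usual argument (cf.\ \cite[\S3]{McC}). Put $X=X^+\oplus X^-$. By Lemma \ref{L:E}(3), $\Gal(\Omega/K)$ has a central element acting as $-1$ on $V$. Hence $X$ injects into $\Hom(G_\Omega,V)$. The image of the evaluation map $G_\Omega\to\Hom(X,V)$ is stable under $\SL_2(S)$, hence under the matrix ring $M_2(S)$. It is therefore of the form $\Hom(X/X',V)$, and injectivity gives $X'=0$.

Identify $V^\pm$ with $S$. We can then choose $h\in G_\Omega$ such that $c(h)=\frac12f^\pm(c)\in V^\pm$ for all $c\in X^\pm$. For these $c$ we have
\[c((\tau h)^2)=c(h)\pm\tau c(h)=f^\pm(c).\]
Chebotarev's theorem provides infinitely many primes with Frobenius element $\tau h$ in a sufficiently large Galois extension of $\Q$. The primes of $F$ below them have the required property.
\end{proof}

\subsection{Change of local conditions}Let $I$ be a finite set of special primes. Put $\cL_{I,v}=\cT_v$ if $v\in I$, and $\cL_{I,v}=\cF_v$ otherwise. Define
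\[\Sel_I=\{c\in H^1(K,V)\mid\loc_vc\in\cL_{I,v}\text{ for all }v\}.\]
If $Q$ is a finite set of special primes, $\Sel_I(Q)$ denotes the group obtained by dropping the conditions at $Q$. Put $d^\pm(I)=\dim_{\F_p}\Sel_I^\pm[p]$. We call $(d^+(I),d^-(I))$ the \emph{type} of $I$, and we say that $I$ is \emph{minimal} if $d^+(I)+d^-(I)=1$.

Since $E(K)[p]=0$, we have $H^1(K,E[p])=H^1(K,V)[p]$. The preimages of $\cF_v$ and $\cT_v$ in the local cohomology of $E[p]$ are the Kummer and transverse subgroups for $E[p]$. Thus $\Sel_I[p]$ is the group defined in the same way as $\Sel_I$ with $E[p]$ in place of $V$.

\begin{lm}\label{L:flip}Let $v$ be a special prime, let $I'$ be the symmetric difference of $I$ and $\{v\}$, and let $\epsilon$ be a sign.
\begin{enumerate}
\item If $\loc_v\Sel_I^\epsilon=0$, then $\Sel_I^\epsilon\subset\Sel_{I'}^\epsilon$ and $\loc_v$ induces $\Sel_{I'}^\epsilon/\Sel_I^\epsilon\simeq\cL_{I',v}^\epsilon$.
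\item If $\loc_v\Sel_I^\epsilon=\cL_{I,v}^\epsilon$, then $\Sel_{I'}^\epsilon$ is the kernel of $\loc_v$ on $\Sel_I^\epsilon$.
\end{enumerate}
The same holds with $E[p]$ in place of $V$. In particular $|d^\epsilon(I')-d^\epsilon(I)|=1$.
\end{lm}
\begin{proof}By Poitou--Tate duality, $Y=\loc_v\Sel_I(\{v\})^\epsilon$ is its own annihilator in $H_v^\epsilon$, so it has order $p^r$. In case (2) this gives $Y=\cL^\epsilon_{I,v}$. In case (1), let $e$ and $e'$ be dual generators of $\cL_{I,v}^\epsilon$ and $\cL_{I',v}^\epsilon$. Since $Y\cap Se=0$, the group $Y$ is generated by some $e'+ae$. It is isotropic, so $2a=0$ and $Y=\cL_{I',v}^\epsilon$. Both assertions follow. For $E[p]$, one of the two cases always occurs.
\end{proof}

Another consequence of Poitou--Tate duality is that if $\Sel_I^+=0$, then localization gives an isomorphism
\begin{equation}\label{E:PT}\Sel_I(Q)^+\simeq\bigoplus_{v\in Q}H_v^+/\cL_{I,v}^+.\end{equation}
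Indeed, the kernel is $\Sel_I^+$ and the cokernel is dual to a quotient of $\Sel_I^+$.

\section{CM points}\label{S:CM}
In this section we fix a finite set $I$ of special primes, and we let $\fc$ be their product.

\subsection{Ring class fields}For an ideal $\mathfrak f$ of $\cO_F$, put $\cO_{\mathfrak f}=\cO_F+\mathfrak f\cO_K$. Let $K[m]$ be the abelian extension of $K$ with Galois group $\wh K^\times/K^\times\wh F^\times\wh\cO_{\fc P^m}^\times$. Put $K[\infty]=\bigcup_mK[m]$ and $\cG=\Gal(K[\infty]/K)$. The torsion subgroup $\cG_0$ of $\cG$ is finite, and $\Gamma=\cG/\cG_0$ is a free $\Z_p$-module of rank $[F_P:\Q_p]$. An inert prime outside $I$ splits completely in $K[\infty]/K$. Reducing at two such primes of good reduction and of different residue characteristics, we see that $E(K[\infty])_{\rm tors}$ is finite.

Since $K^\times\cap F_P^\times=F^\times$, the reciprocity map
\[\bigoplus_{v\neq P}K_v^\times/F_v^\times\cO_{\fc,v}^\times\to\cG\]
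is injective. Let $\cG_1$ be the intersection of its image with $\cG_0$. Taking the torsion subgroup of the left side gives
\begin{equation}\label{E:G1}\cG_1=\prod_{v\in I}\cO_{K,v}^\times/\cO_{\fc,v}^\times\ \times\prod_{v\text{ ramified in }K}K_v^\times/F_v^\times\cO_{K,v}^\times.\end{equation}

\subsection{Heegner points}By Lemma \ref{L:E}(3), $E[3]$ is absolutely irreducible over $F(\mu_3)$. Hence $E$ is modular over $F$ \cite[Theorem 3]{FLS}. Let $\mathbf B$ be the quaternion algebra over $F$ which is split at exactly one real place and whose ramified finite places are the primes dividing $N$ that are inert in $K$. Fix an embedding $K\subset\mathbf B$, with fixed point $z_0$ in the upper half plane. For a compact open subgroup $U\subset\wh{\mathbf B}^\times$, let $X_U$ be the compactified Shimura curve over $F$ and $J_U$ its Jacobian. We normalize the reciprocity map so that $a\in\wh K^\times$ acts on CM points by $[z_0,g]\mapsto[z_0,ag]$.

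The space $\pi=\varinjlim_U\Hom_F(J_U,E)\otimes\C$ is the irreducible representation $\bigotimes_v\pi_v$ of $\wh{\mathbf B}^\times/\wh F^\times$ attached to $E$ by the Jacquet--Langlands correspondence. Using the Hodge class, we regard its elements as linear combinations of morphisms $X_U\to E$ \cite[\S3.2]{YZZ}. Let $U$ be the unit group of an Eichler order whose level is the product of the primes dividing $N$ that split in $K$. Fix a non-constant morphism $\varphi:X_U\to E$ in $\pi$. After replacing it by a multiple, we may assume that it is invariant under $\wh F^\times$.

Choose $g\in\wh{\mathbf B}^\times$ with $g_P=1$ such that $K_v^\times\cap g_vU_vg_v^{-1}=\cO_{\fc,v}^\times$ for all $v\neq P$. We may identify $\mathbf B_P$ with $M_2(F_P)$ so that $K_P$ is diagonal and $U_P=\GL_2(\cO_{F,P})$. Let $\varpi$ be a uniformizer of $F_P$, and put
\[g_m=\begin{pmatrix}\varpi^m&1\\0&1\end{pmatrix}\in\mathbf B_P^\times,\qquad x_m=[z_0,gg_m],\qquad y_m=\varphi(x_m)\in E(K[m]).\]
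For large $m$, the Hecke operator at $P$ gives the usual relation in $E(K[m])\otimes\Q$:
\begin{equation}\label{E:norm}\Tr_{K[m+1]/K[m]}y_{m+1}=a_Py_m-y_{m-1}.\end{equation}

A finite order character $\beta$ of $\cG$ is called \emph{good} if, for some $m$, it factors through $\Gal(K[m]/K)$ and $\sum_{\sigma\in\Gal(K[m]/K)}\beta(\sigma)\sigma y_m\neq0$ in $E(K[m])\otimes\bar\Q$. We shall use two known theorems. The first applies because $E$ has no complex multiplication.

\begin{thm}[{\cite[Theorem 3.2]{Nek}}]\label{T:Nek}Let $\beta$ be good, and let $L$ be the extension of $K$ which it cuts out. Then the $\beta^{-1}$-eigenspace of $E(L)\otimes\bar\Q$ has dimension one, and the $\beta^{-1}$-eigenspace of $\Sha(E/L)\otimes\Z[\beta]$ is finite.
\end{thm}

\begin{thm}[{\cite[Theorem 3.5]{CV05}}]\label{T:CV}Let $U'\subset\wh{\mathbf B}^\times$ be compact and open. Let $s$ be a prime of $F$ which is inert in $K$, and at which $\mathbf B$ is split and $U'$ is maximal. Let $\cR\subset\Gal(K^{ab}/K)$ be a finite set such that no quotient of two distinct elements is the image of an idele with $P$-component in $K^\times F_P^\times$. Then, for all but finitely many points $x=[z_0,gh]\in X_{U'}$ with $h\in\mathbf B_P^\times$, the tuples
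\[(\red_s(\gamma\rho x))_{\rho\in\cR},\qquad\gamma\in\Gal(K^{ab}/K),\]
include every tuple of supersingular points lying in the same geometric components as $(\red_s(\rho x))_{\rho\in\cR}$.
\end{thm}

\subsection{Non-vanishing}Results of the following type are proved in \cite{CV07} and \cite{AN}. We give a proof of the exact form we need.

\begin{lm}\label{L:NV}Let $\beta$ be a finite order character of $\cG$ which is ramified at every prime of $I$. Let $t_m\in\cG$ be the image of $\operatorname{diag}(1+\varpi^{m-1},1)\in K_P^\times$. Then for all large $m$,
\[\sum_{\sigma\in\cG_0}\beta(\sigma)\sigma(t_m-1)y_m\neq0\quad\text{in }E(K[\infty])\otimes\bar\Q.\]
\end{lm}
\begin{proof}Put $u=\left(\begin{smallmatrix}1&\varpi^{-1}\\0&1\end{smallmatrix}\right)\in\mathbf B_P^\times$. Then $\operatorname{diag}(1+\varpi^{m-1},1)g_mU_P=g_muU_P$ for $m\geq2$. Represent the elements of $\cG_1$ by ideles as in \eqref{E:G1}, and define
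\[\Phi=\sum_{a\in\cG_1}\beta(a)\,\pi(g^{-1}ag)(\pi(u)-1)\varphi.\]
This is an $F$-morphism $X_{U'}\to E\otimes\Z[\beta]$ for some $U'$ independent of $m$. Let $\cR\subset\Gal(K^{ab}/K)$ be a set of lifts of representatives of $\cG_0/\cG_1$. By the definition of $\cG_1$, it satisfies the hypothesis of Theorem \ref{T:CV}. Regarding $x_m$ as a point of $X_{U'}$, we can write the sum in the lemma as $\sum_{\rho\in\cR}\beta(\rho)\Phi(\rho x_m)$.

We claim that $\Phi\neq0$ in $\pi$. This can be checked at each prime $v$ involved. There $\pi_v$ is unramified and infinite dimensional, and the translates of the spherical vector are indexed by the vertices of the tree of $\mathrm{PGL}_2(F_v)$. Vectors attached to distinct vertices are not proportional, because the two stabilizers generate a group containing $\SL_2(F_v)$. This proves the claim at $P$ and at the primes ramified in $K$, where two vertices occur. For $v\in I$, the vertices that occur are the neighbours of the vertex fixed by $K_v^\times$, each occurring once. The functions on these neighbours with sum zero form the irreducible Steinberg representation of $\GL_2(\cO_F/v)$. Its map to $\pi_v$ is non-zero, hence injective. Since $\beta$ is ramified at $v$, it defines a non-zero function with sum zero. This proves the claim.

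The curve $X_{U'}$ is connected over $F$, so $\Phi$ is non-constant on each geometric component. Hence the fibres of its reduction modulo $s$ have bounded size for all but finitely many $s$. By the mass formula, the number of supersingular points on each component tends to infinity with the norm of $s$. We can therefore fix $s$ as in Theorem \ref{T:CV} such that, on the supersingular points of each component, $\Phi$ takes more than $\#(E(K[\infty])_{\rm tors}\otimes\Z[\beta])$ values.

If the sum in the lemma vanishes, then $\sum_\rho\beta(\rho)\Phi(\gamma\rho x_m)$ lies in $E(K[\infty])_{\rm tors}\otimes\Z[\beta]$ for every $\gamma$. The points $x_m$ are distinct for large $m$. So for large $m$, Theorem \ref{T:CV} lets us move one of the points $\red_s(\gamma\rho x_m)$ through all supersingular points of a component while keeping the others fixed. This contradicts the choice of $s$.
\end{proof}

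\begin{prop}\label{P:NV}Let $\beta$ be as in Lemma \ref{L:NV}, and put $\Lambda=\Z_p[\beta][[\Gamma]]$. There is a non-zero $L_\beta\in\Lambda$ such that $\beta\chi$ is good for every finite order character $\chi$ of $\Gamma$ with $\chi(L_\beta)\neq0$.
\end{prop}
\begin{proof}Let $\alpha\in\Z_p^\times$ be the unit root of the Frobenius polynomial of $E$ at $P$. The group $E(K[\infty])$ has no $p$-torsion by Lemma \ref{L:E}(3). By \eqref{E:norm}, the points
\[y_m^*=\alpha^{-m}(y_m-\alpha^{-1}y_{m-1})\in E(K[m])\otimes\Z_p\]
are compatible under traces for large $m$. Let $\Sigma$ be the set of places dividing $pN\fc$. By Shapiro's lemma, their Kummer classes define an element $\mathbf y\in H^1(G_{K,\Sigma},T_pE\otimes\Lambda(\beta))$. Its specialization at a finite order character $\chi$ of $\Gamma$ is the Kummer class of $\sum_\sigma\beta\chi(\sigma)\sigma y^*_m$ for any large $m$. If this specialization is non-zero, then $\beta\chi$ is good.

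Since $t_m$ fixes $y_{m-1}$, Lemma \ref{L:NV} shows that $\sum_{\sigma\in\cG_0}\beta(\sigma)\sigma y^*_m\neq0$ for large $m$. By Fourier inversion on $\Gal(K[m]/K)/\cG_0$, some specialization of $\mathbf y$ is non-zero.

The complex $R\Gamma(G_{K,\Sigma},T_pE\otimes\Lambda(\beta))$ is perfect, and its formation commutes with specialization \cite[Proposition 1.6.5]{FK}. As $E(K)[p]=0$ and $G_{K,\Sigma}$ has $p$-cohomological dimension at most two, it is represented by a complex $\Lambda^a\to\Lambda^b$ in degrees $1$ and $2$. Thus $\mathbf y$ is a non-zero vector in $\Lambda^a$, and its specializations are computed coordinatewise. We take for $L_\beta$ any non-zero coordinate.
\end{proof}

\section{Construction of the abelian varieties}\label{S:AV}
\subsection{Twists of $E$}Keep $I$ and $\cG$ as in \S\ref{S:CM}. For an integer $n\geq0$, let $\langle x\rangle$ be a cyclic group of order $p^{n+r}$, and put
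\[\delta=x^{p^n},\qquad R=\Z[\langle x\rangle]/(1+\delta+\cdots+\delta^{p^r-1}),\qquad T=x-1.\]
Then $R/TR=S$. In $R$, the element $T$ divides $\delta-1$, and $\delta-1$ divides $p^r$. The ring $R\otimes\Z_p$ is local, and $T$ lies in its maximal ideal.

Let $v\in I$. Since $\mu_p\not\subset K$, the inertia group at $v$ in $\wh K^\times/K^\times\wh F^\times\wh\cO_v^\times$ has a cyclic quotient of order $p^r$; here $\cO_v$ is the order of conductor $v$. Extend the corresponding character to a $\Q_p/\Z_p$-valued character $\xi_v$ of this group, and put $\xi=\sum_{v\in I}\xi_v$. Let $\lambda:\Gamma\to\Z_p$ be a surjective homomorphism. For large $n$, we obtain a surjection
\[\theta:\cG\to\langle x\rangle,\qquad\theta(\sigma)=x^{\lambda(\sigma)+p^{n+r}\xi(\sigma)}.\]
It is unramified outside $I\cup\{P\}$. For $v\in I$, the characters $\lambda$ and $\xi_{v'}$ with $v'\neq v$ are trivial on $G_{K_v}$. Hence $\theta$ induces an isomorphism $\Gal(K_v'/K_v)\simeq\langle\delta\rangle$.

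Let $G_K$ act on $R$ through $\theta$, and let $C=E\otimes R$ be the corresponding twist of a power of $E$ \cite{MRS}. It is an abelian variety over $K$ with an action of $R$. The endomorphism $T$ is an isogeny, and as Galois modules
\[C[T]=\operatorname{Tor}_1^\Z(E(\bar K),R/TR)=V.\]

\subsection{Local conditions}
\begin{lm}\label{L:local}For every place $v$ of $F$, the image of $\bigoplus_{w\mid v}C(K_w)$ under $\kappa_T$ is $\cL_{I,v}$. In particular the Selmer group of $T:C\to C$ over $K$ is $\Sel_I$.
\end{lm}
\begin{proof}Put $W=C[p^\infty]=E[p^\infty]\otimes R$. There is nothing to prove at infinite places. If $w\nmid p$, then $C(K_w)$ is the product of its finite $p$-primary torsion subgroup and a uniquely $p$-divisible group. So the image of $\kappa_T$ has the same order as $H^0(K_w,V)$.

\emph{The case $v\nmid p$, $v\notin I$.} Over $K_w^{nr}$, the variety $C$ is a power of $E$. By Lemma \ref{L:E}(1), the N\'eron model of $E$ at $w$ has connected special fibre. Hence $E(K_w^{nr})$ and $C(K_w^{nr})$ are $p$-divisible, and the Kummer images for $E$ and for $C$ consist of unramified classes. Comparing orders shows that both are the full unramified subgroup.

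\emph{The case $v\in I$.} The inertia group acts on $W$ through $\langle\delta\rangle$, so $C(K_v)[p^\infty]\subset W[\delta-1]\subset W[p^r]$. Its preimage under $T$ lies in $W[p^{2r}]$, on which $G_{K_v'}$ acts trivially. The image of $\kappa_T$ is therefore contained in $\cT_v$. Both groups have order $p^{2r}$.

\emph{The case $v\mid p$, $v\neq P$.} As $\theta$ is unramified at $w$, the variety $C$ extends to an abelian scheme, on which the kernel of $T$ is the finite flat group scheme $E[p^r]$. By Lang's theorem, the Kummer images for $E$ and for $C$ are both the image of $H^1_{\rm fppf}(\cO_{K,w},E[p^r])$.

\emph{The case $v=P$.} Let $W''=\tilde E[p^\infty]\otimes R$ and let $W'$ be the kernel of $W\to W''$. Every composition factor of $W''[p]$ is $\tilde E[p]$. Since $K_w=F_P$, Lemma \ref{L:E}(2) gives $H^0(K_w,W'')=0$. By local duality it also gives $H^2(K_w,W'[p])=0$, so $H^1(K_w,W')$ is divisible. As $C$ has potentially good ordinary reduction, the Kummer image in $H^1(K_w,W)$ is the maximal divisible subgroup of the image of $H^1(K_w,W')$ \cite[\S4]{CG}. It is thus the kernel of $H^1(K_w,W)\to H^1(K_w,W'')$. The image of $\kappa_T$ is the preimage of this group in $H^1(K_w,V)$. The map $H^1(K_w,W''[T])\to H^1(K_w,W'')$ is injective, so that preimage is
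\[\ker\bigl(H^1(K_w,V)\to H^1(K_w,\tilde E[p^r])\bigr).\]
The same argument, applied to $p^r:E\to E$, shows that this is the Kummer image of $E(K_w)$.
\end{proof}

\subsection{Global points}
\begin{prop}\label{P:C}For every finite set $I$ of special primes we have $\Sel_I\neq0$. If $I$ is minimal, then $\lambda$ and $n$ can be chosen so that $\Sha(C/K)$ is finite of order prime to $p$ and
\[\kappa_TC(K)=\Sel_I\simeq S.\]
\end{prop}
\begin{proof}Let $\Xi$ be the finite set of $\bar\Q^\times$-valued characters of $\cG$ which factor through $\xi$ and are ramified at every prime of $I$. The product $\prod_{\beta\in\Xi}L_\beta$ is non-zero, so it is non-zero at some finite order character of $\Gamma$. Choose $\lambda$ through which this character factors. By the Weierstrass preparation theorem, the product then vanishes at only finitely many of the characters factoring through $\lambda$.

If $\psi$ is a character of $\langle x\rangle$ with $\psi(\delta)\neq1$, then $\psi\circ\theta=\beta\chi$, where $\beta\in\Xi$ and $\chi$ factors through $\lambda$ and has order greater than $p^n$. By Proposition \ref{P:NV}, all these characters $\psi\circ\theta$ are good once $n$ is large. They are exactly the characters occurring in $R\otimes\bar\Q$, and they form a set closed under inversion. Up to isogeny, $C$ is the factor cut out by these characters in the Weil restriction of $E$ from the fixed field of $\ker\theta$. Theorem \ref{T:Nek} therefore shows that $\Sha(C/K)$ is finite and that $C(K)\otimes\Q\simeq R\otimes\Q$. It follows that
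\[\#\kappa_TC(K)=\#(C(K)/TC(K))\geq\#(R/TR)=p^r.\]
In particular $\Sel_I\neq0$.

If $I$ is minimal, then $\Sel_I$ is cyclic and killed by $p^r$. Hence $\kappa_TC(K)=\Sel_I\simeq S$, and $\Sha(C/K)[T]=0$ by \eqref{E:descent}. As $T$ acts nilpotently on $\Sha(C/K)[p^\infty]$, this group is zero.
\end{proof}

For each minimal $I$ we fix such a variety and call it $C_I$.

\subsection{Gluing}If $Q$ is a finite $G$-stable set of special primes, then
\[\Sel(Q):=\Sel_\emptyset(Q)^+\subset H^1(F,V)\]
is the $p^r$-Selmer group of $E$ over $F$ with no condition at $Q$. It is a $G$-module, and it contains $\Sel_I^+$ for every $I\subset Q$.

\begin{prop}\label{P:glue}Let $Q$ be as above and let $\cI$ be a non-empty family of minimal subsets of $Q$. Suppose that every $v\in Q$ belongs to some, but not all, of the sets $\sigma I$ with $\sigma\in G$ and $I\in\cI$. Then there is an abelian variety $A$ over $k$ such that $\Sha(A/F)$ is finite and, as $G$-modules,
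\[\Sha(A/F)[p^\infty]\simeq\Sel(Q)\Big/\sum_{I\in\cI}\sum_{\sigma\in G}\sigma\Sel_I^+.\]
\end{prop}
\begin{proof}Put $B=\prod_{I\in\cI}\Res_{K/k}C_I$, and let $T$ act on each factor. Then $B[T]=\bigoplus_I\Ind_K^kV$. Since $V$ is a $G_k$-module, the sum of the trace maps is a $G_k$-equivariant surjection $t:B[T]\to V$. Define
\[A=B/\ker t.\]
The isogeny $T$ factors through an isogeny $\psi:A\to B$ over $k$ with kernel $V$. Both globally and locally we have $\kappa_\psi=t_*\circ\kappa_T$.

Over $F$, the variety $B$ is the product of the $G$-conjugates of the varieties $\Res_{K/F}C_I$. By Proposition \ref{P:C}, $\Sha(B/F)$ is finite of order prime to $p$. Hence $\Sha(A/F)$ is finite, and its $p$-primary part is $\Sha(A/F)[\psi]$.

On the factor $\Res_{K/F}C_I$, the map $t_*$ is the corestriction from $K$ to $F$, that is, twice the projection to the $+$ part. This factor therefore contributes $\Sel_I^+$ to $\kappa_\psi B(F)$, and by Lemma \ref{L:local} it contributes $\cL_{I,v}^+$ to $\kappa_\psi B(F_v)$. As $t$ is defined over $k$, the other factors contribute the conjugates of these groups. Thus
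\[\kappa_\psi B(F)=\sum_{I,\sigma}\sigma\Sel_I^+.\]

The groups $\cF_v^+$ are the Kummer images of the $E(F_v)$, so they are permuted by $G$. So are the groups $\cT_v^+$, because $\cT_v^+$ is the unique isotropic complement of $\cF_v^+$ in $H^1(F_v,V)$. It follows that $\kappa_\psi B(F_v)=\sum_{I,\sigma}\cL_{\sigma I,v}^+$. This is $\cF_v^+$ for $v\notin Q$, and by \eqref{E:hyp} it is all of $H_v^+$ for $v\in Q$. Therefore $\Sel_\psi=\Sel(Q)$ over $F$, and the proposition follows from \eqref{E:descent}.
\end{proof}

\section{Generators and relations}\label{S:proof}
\subsection{}We now choose $Q$ and $\cI$. Whenever Lemma \ref{L:cheb} is applied below, the new prime is taken outside the $G$-orbits of all primes chosen before.

\begin{lm}\label{L:parity}The sum $d^+(I)+d^-(I)$ is odd for every $I$, and there is a set of type $(0,1)$.
\end{lm}
\begin{proof}By Lemma \ref{L:flip}, the parity of the sum is independent of $I$. Choose $I$ for which the sum is least. If both $d^\pm(I)$ were positive, we could add a prime at which both groups $\Sel_I^\pm[p]$ have non-zero localization, and this would lower the sum by two. If one of them were zero and the other at least two, we could add a prime that lowers the latter. This would make both positive without changing the sum, which we have just excluded. The least sum is therefore at most one, and it equals one by Proposition \ref{P:C}. Finally, a set of type $(1,0)$ becomes one of type $(0,1)$ on adding a prime at which $\Sel_I^+[p]$ has non-zero localization.
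\end{proof}

Fix a set $I_0$ of type $(0,1)$ and a generator $c_0$ of $\Sel_{I_0}^-[p]$. Put $Q_0=G\cdot I_0$. A special prime $v\notin Q_0$ is called \emph{useful} if $\loc_vc_0\neq0$. By Lemma \ref{L:flip}, the set $I_0\cup\{v\}$ then has type $(1,0)$.

\begin{lm}\label{L:isolate}Let $I$ be a finite set of special primes and let $0\neq z\in\Sel_I^+[p]$. By adding useful primes to $I$, one can obtain a set $I'$ of type $(1,0)$ such that $z$ generates $\Sel_{I'}^+[p]$.
\end{lm}
\begin{proof}Suppose that $I$ is not minimal. Given two non-zero vectors over $\F_p$, there is a linear form vanishing at neither. So by Lemma \ref{L:cheb} we can choose a useful prime $v$ such that
\begin{itemize}
\item $\loc_vz=0$;
\item $\loc_v\Sel_I^+[p]\neq0$ if $d^+(I)\geq2$;
\item $\loc_v\Sel_I^-[p]\neq0$ if $d^-(I)\geq1$.
\end{itemize}
Add $v$ to $I$. The class $z$ stays in the Selmer group. If $d^+(I)\geq2$ and $d^-(I)\geq1$, then both numbers drop by one. Otherwise, by Lemma \ref{L:parity}, the type is $(1,d)$ with $d\geq2$ or $(d,0)$ with $d\geq3$. It becomes $(2,d-1)$ or $(d-1,1)$, and both numbers drop at the next step. The process therefore ends with a set of type $(1,0)$.
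\end{proof}

\subsection{Proof of Theorem \ref{A}}Suppose that $M$ is generated by $b\geq1$ elements over $S[G]$. Let $Q_2$ be a union of $b$ orbits of special primes, disjoint from $Q_0$. Since $G$ acts freely on $Q_2$,
\[\cP=\bigoplus_{v\in Q_2}\cT_v^+=\bigoplus_{v\in Q_2}H_v^+/\cF_v^+\]
is a free $S[G]$-module of rank $b$. Fix a submodule $\cP_0$ such that $\cP/\cP_0\simeq M$. Let $\partial:H^1(F,V)\to\cP$ be the $G$-equivariant map given by localization.

\smallskip\emph{Step 1: the relations.} We first enlarge $Q_2$, by adding useful primes, to a set $I_1$ of type $(0,1)$. If $d^+(Q_2)=0$, we begin by adding any useful prime, which makes $d^+$ positive. Lemma \ref{L:isolate} then gives a set of type $(1,0)$. Adding a useful prime at which the $p$-torsion of its Selmer group has non-zero localization gives $I_1$.

Let $c_1$ generate $\Sel_{I_1}^-[p]$, and put $Z=\Sel_{I_1}(Q_2)^+$. By \eqref{E:PT} and \eqref{E:hyp}, the pairing
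\[Z\times\cP\to S,\qquad\langle z,\rho\rangle=\sum_{v\in Q_2}\langle\loc_vz,\rho_v\rangle_v\]
is perfect. For each $\rho\in\cP_0$, Lemma \ref{L:cheb} gives a useful prime $u$ such that $\loc_uc_1\neq0$ and such that $\loc_u|_Z$ is $\langle\,\cdot\,,\rho\rangle$ followed by an isomorphism $S\simeq\cF_u^+$. Put $I_\rho=I_1\cup\{u\}$. By Lemma \ref{L:flip}, this set has type $(1,0)$, and $\Sel_{I_\rho}^+$ is generated by a class $y$ whose localization generates $\cT_u^+$.

Let $z\in Z$. Outside $Q_2\cup\{u\}$, the classes $z$ and $y$ satisfy the same isotropic local conditions. The reciprocity law therefore gives
\[\langle z,\partial y\rangle=-\langle\loc_uz,\loc_uy\rangle_u=\varepsilon\langle z,\rho\rangle,\]
where $\varepsilon\in S^\times$ does not depend on $z$. Hence
\begin{equation}\label{E:rel}\partial\Sel_{I_\rho}^+=S\rho.\end{equation}

\emph{Step 2: the family $\cI$.} For a special prime $v$, let $I_0^v$ be the symmetric difference of $I_0$ and $\{v\}$. By Lemma \ref{L:flip}(1), the group $\Sel_{I_0^v}^+[p]$ is generated by one class $z_v$, and $\loc_vz_v\notin\cL_{I_0,v}$. For each $v\in Q_0$, apply Lemma \ref{L:isolate} to $I_0^v$ and $z_v$, and call the resulting set $J_v$. It is disjoint from $Q_2$.

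Let $Q'$ be the set of all useful primes added in the construction of the sets $I_\rho$ and $J_v$. Put
\[Q_1=Q_0\cup G\cdot Q',\qquad Q=Q_1\sqcup Q_2.\]
Let $\cI_1$ consist of $I_0$, the sets $J_v$ for $v\in Q_0$, and the sets $I_0\cup\{u\}$ for $u\in Q'$. These are minimal subsets of $Q_1$. Put $\cI=\cI_1\cup\{I_\rho\mid\rho\in\cP_0\}$.

The hypothesis of Proposition \ref{P:glue} holds. Indeed, a prime $v\in Q_0$ belongs to exactly one of $I_0$ and $J_v$. A prime of $Q\setminus Q_0$ is not in $I_0$, but it lies in a conjugate of some $I_0\cup\{u\}$ or in the sets $I_\rho$.

\smallskip\emph{Step 3: the auxiliary primes give no new generators.} We claim that
\begin{equation}\label{E:aux}\sum_{I\in\cI_1}\sum_{\sigma\in G}\sigma\Sel_I^+=\Sel(Q_1).\end{equation}
Let $Y$ be the left side, which is contained in the right side. By \eqref{E:PT},
\[\Sel(Q_1)\simeq\bigoplus_{v\in Q_1}H_v^+/\cL_{I_0,v}^+\]
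is free over $S$. By Nakayama's lemma it suffices to show that $p^{r-1}Y=\Sel(Q_1)[p]$. If $I$ has type $(1,0)$, then $\Sel_I^+\simeq S$ by Proposition \ref{P:C}. So $p^{r-1}Y$ contains the classes $z_v$ for $v\in Q_0$, and the classes $\sigma z_u$ for $u\in Q'$ and $\sigma\in G$. In the direct sum above, the only non-zero coordinate of $z_v$ is at $v$. The class $\sigma z_u$ is ramified at $\sigma u$ and unramified at every other prime of $Q_1\setminus Q_0$. Together these classes span $\Sel(Q_1)[p]$, which proves \eqref{E:aux}.

\smallskip\emph{Step 4: conclusion.} By \eqref{E:PT} for $I_0$, the map $\partial$ induces a $G$-isomorphism $\Sel(Q)/\Sel(Q_1)\simeq\cP$. Combining this with \eqref{E:aux} and \eqref{E:rel}, we obtain
\[\Sel(Q)\Big/\sum_{I\in\cI}\sum_{\sigma\in G}\sigma\Sel_I^+\simeq\cP/\cP_0\simeq M.\]
Theorem \ref{A} now follows from Proposition \ref{P:glue}.\qed

\section{The need for rational points}\label{S:obs}
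\subsection{Proof of Theorem \ref{B}}Suppose to the contrary that $A(F)$ and $A^\vee(F)$ are finite of order prime to $p$. Put $G^*=\Hom(G,\Z_p^\times)$, a plane over $\F_3$, and let $\chi\neq1$ be the character by which $G$ acts on $M$. By the Cassels--Tate pairing, $\Sha(A^\vee/F)[p^\infty]$ has order $p$ and $G$ acts on it by $\chi^{-1}$.

Choose an isogeny $\phi:A\to A^\vee$ over $k$, and let $D$ be the $p$-primary part of its kernel. Neither $D$ nor its Cartier dual has a non-zero $F$-point. Let $X$ and $X'$ be the $p$-primary parts of the Selmer groups of $\phi$ and $\phi^\vee$ over $F$. By \eqref{E:descent} and Cassels--Tate duality, $X$ is the kernel of
\[\phi:\Sha(A/F)[p^\infty]\to\Sha(A^\vee/F)[p^\infty],\]
and $X'$ is dual to its cokernel. For $\psi\in G^*$, define $e(\psi)$ by
\[p^{e(\psi)}=\#X^\psi/\#(X')^{\psi^{-1}}.\]
Then $e(\chi)=1$, $e(\chi^{-1})=-1$, and $e$ vanishes elsewhere.

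Since $p\nmid\#G$, the group $X^\psi$ is a Selmer group of $D\otimes\psi^{-1}$ over $k$, and $(X')^{\psi^{-1}}$ is its dual Selmer group. The Greenberg--Wiles formula \cite[Theorem 8.7.9]{NSW} expresses $e(\psi)$ as a finite sum of local terms $e_v(\psi)\in\Z$, the global $H^0$ terms being trivial. The term $e_v(\psi)$ depends only on the restriction of $\psi$ to the decomposition group at $v$. That group is cyclic, so $e_v$ is constant on the cosets of some line in $G^*$.

Let $f:G^*\to\F_3$ be a linear form with $f(\chi)=1$. The sum of $f$ over any affine line is zero. Hence $\sum_\psi e_v(\psi)f(\psi)=0$ in $\F_3$ for every $v$. On the other hand, $\sum_\psi e(\psi)f(\psi)=2$. This is a contradiction.\qed

\begin{Remark}We close with some comments on the scope of Theorem \ref{A}.
\begin{enumerate}
\item The variety $A$ is geometrically isogenous to a power of $E$, and $E$ depends only on $(F,p)$. Letting $n$ grow gives examples of arbitrarily large dimension.
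\item The prime-to-$p$ part of $\Sha(A/F)$ is finite, but we do not determine it. By taking products, a finite $\Z[G]$-module is a direct summand of a finite group $\Sha(A/F)$ whenever $F$ is totally real and all primes dividing its order satisfy \eqref{na}.
\item We do not settle \eqref{R} when \eqref{tr} or \eqref{na} fails, in particular when $p=2$. The hypothesis \eqref{tr} provides the special primes and the Heegner points. Apart from making $p$ odd, \eqref{na} is used only to compute the local condition at $P$ in Lemma \ref{L:local}.
\end{enumerate}
\end{Remark}

\end{document}
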